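# LONG-RANGE ORDER IN THREE-DIMENSIONAL XY MODELS WITH RANDOM ANISOTROPY OF ARBITRARY STRENGTH

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $p\ge2$ we construct short-range, rotation-invariant XY ferromagnets in three dimensions, both with and without vortex lines. We prove that their long-range order survives an isotropically distributed random $p$-fold anisotropy acting on every spin. The anisotropy may have any strength, including infinite strength. In the same models an arbitrarily weak Gaussian random field destroys the magnetization. This is a rigorous realization of the difference between pinned spin-density and charge-density waves which Fisch inferred from simulations. It shows that the Imry-Ma prediction for random anisotropy is false as a general statement about short-range models. The exchange interactions are special, and neither the cosine model nor the model which Fisch simulated is decided here.

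## I. INTRODUCTION

A density wave pinned by impurities is commonly described by the Hamiltonian

$$H=-J\sum_{\langle xy\rangle}\cos(\theta_x-\theta_y)-G\sum_x\cos p(\theta_x-\phi_x), \tag{1}$$

where the quenched angles $\phi_x$ are independent and uniform. The case $p=1$ is a random field and represents a charge-density wave (CDW). The case $p=2$ is a random anisotropy and represents a spin-density wave (SDW).

Larkin [1] and Imry and Ma [2] argued that weak pinning removes long-range order (LRO) in dimensions $d\le4$. Aizenman and Wehr [3] proved this for a large class of random fields, and Dario, Harel and Peled [4] gave quantitative bounds. These theorems control the observable which is coupled to the disorder. For $p\ge2$ that observable is $e^{ip\theta}$, not the magnetization.

Fisch [5] asked whether the argument extends to the SDW case. He simulated a vortex-free model with $64^3$ spins, and concluded that LRO is lost for $p=1$ but survives for $p=2$. He later reported ferromagnetism in simulations of Eq. (1) with $p=2$ and moderate $G$ [6]. Finite lattices cannot exclude a loss of order on longer scales.

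Here we prove this pair of conclusions, in the limit of large volume, for an explicit family of three-dimensional models. The result covers every $p\ge2$ and every pinning strength, and it does not require the removal of vortices.

## II. PINNING WITH $p$-FOLD SYMMETRY

Perturbation theory and the renormalization group predict that isotropic random anisotropy destroys ferromagnetism in three dimensions, whatever the value of $p$ [7–9].

The closest rigorous results on ordering concern other kinds of disorder. In Crawford's model [10] the distribution of the random field singles out an axis. In the models of Garban and Spencer [11] at zero field, each sample retains an exact continuous symmetry. We know of no earlier proof of LRO in a short-range three-dimensional XY model whose pinning breaks the rotation symmetry at every spin but is isotropic in distribution.

Our construction has three parts.

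1. An average over $P$ equally spaced angles equals the average over the circle, if the integrand contains only harmonics below $P$. This kind of insensitivity is familiar from the polynomial weights of loop models [12] and from the theory of quantization noise [13].
2. A small cell of spins with $p$-fold pinning can be made to act as one spin with $P$-fold pinning, for $P$ as large as desired.
3. An unpinned model with bounded harmonics can be ordered.

Most of the work is in the third part. The usual infrared bound [14] needs a bond weight equal to $e^{\beta\cos t}$ times a positive-definite function, and such a weight contains all harmonics. We use instead the unpredictable paths of Refs. [15,16], which were applied to ordering problems in Refs. [11,17]. Here they are applied to the dual currents, with detours around bonds that carry a large current.

## III. TOY MODELS WITH BOUNDED HARMONICS

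Fix integers $p\ge2$ and $k\ge0$, and let $\Lambda=\{1,\dots,L\}^3$. Each site $x\in\Lambda$ carries a cell of $k+1$ unit spins, with angles $\theta_{x0},\dots,\theta_{xk}$. Let $\alpha_{xj}\in[-\pi,\pi)$ be $\theta_{xj}-\theta_{x0}$ reduced modulo $2\pi$. The phase of the cell is the weighted mean angle

$$\Theta_x=\theta_{x0}+\sum_{j=1}^k p^{-j}\alpha_{xj}. \tag{2}$$

For $k=0$ there is one spin per site, and $\Theta_x$ is its angle. The exchange energy is

$$H=-J\sum_{\langle xy\rangle}\ln V(\Theta_x-\Theta_y). \tag{3}$$

The sum runs over nearest-neighbor bonds with at least one end in $\Lambda$. We use the aligned boundary condition $\Theta_y=0$ for $y\notin\Lambda$. There are two versions of the model.

**Model A** allows vortex lines. All angles lie on the circle, and

$$V(t)=\frac{1+\lambda\cos t}{1+\lambda},\qquad 0<\lambda\le\tfrac12 .$$

**Model B** is defect-free in the sense of the elastic glass. The variables $\theta_{x0}$ and $\Theta_x$ range over the real line, and

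$$V(t)=\frac{6(t-\sin t)}{t^3}=\frac32\int_{-1}^1(1-|n|)^2e^{int}\,dn .$$

For this model we set $\lambda=1$.

In both cases $V$ is even, strictly positive and largest at $t=0$. The interaction is invariant under a common rotation of all the spins. We take the temperature to be $T=J/D$ with $D$ a positive integer, and write

$$W=V^D,\qquad \beta=\lambda D .$$

A variant which works on a whole interval of temperatures is given in Sec. VII.

A *pinning* assigns to each spin a probability measure $\rho_{xj}$ on the circle which is invariant under rotation by $2\pi/p$. In model B, $\rho_{x0}$ is extended periodically to the line. The Gibbs measure is

$$\frac1Z\prod_{\langle xy\rangle}W(\Theta_x-\Theta_y)\prod_{x,j}\rho_{xj}(d\theta_{xj}). \tag{4}$$

This includes the pinning term of Eq. (1) for all $0\le G\le\infty$. It also includes both $p=2$ constraints of Ref. [5], namely two opposite excluded arcs and two allowed states per spin.

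We call the pinning *isotropic* if the $\rho_{xj}$ are independent random measures whose laws are rotation invariant. Thermal averages are written $\langle\cdot\rangle$, and disorder averages carry an overbar. A subscript $0$ denotes the unpinned model, in which every $\rho_{xj}$ is uniform. The magnetization per spin is

$$M=\frac1{(k+1)L^3}\sum_{x,j}e^{i\theta_{xj}} .$$

**Theorem 1.** *There is an absolute constant $\beta_0$ such that the following holds in both models, for every $L$, whenever $\beta\ge\beta_0$ and $p^{k+1}\ge6D+2$.*

*(a) For every pinning, $Z=Z_0$ and*

$$\langle e^{i\Theta_x}\rangle=\langle\cos\Theta_x\rangle_0\ge\tfrac12\qquad(x\in\Lambda).$$

*(b) For every isotropic pinning, $\overline{\langle f\rangle}=\langle f\rangle_0$ for all bounded observables $f$. Moreover,*

$$m_L:=\overline{\langle M\rangle}\ge\frac1{4(k+1)},\qquad \overline{|\langle M\rangle-m_L|^2}\le L^{-3}.$$

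For any $p\ge2$ the hypotheses are met by choosing first $D$ and then $k$. For all sufficiently large $p$ one can take $k=0$, which gives a nearest-neighbor model with an analytic interaction and one spin per site.

**Theorem 2.** *Take any $D$, any $k$ and any isotropic pinning. Multiply the weight (4) by $\exp\sum_{x,j}\mathbf h_{xj}\cdot\mathbf S_{xj}$, where $\mathbf S=(\cos\theta,\sin\theta)$. Let the components of the fields be independent centered Gaussians of variance $\Delta>0$, independent of the pinning. Then*

$$\big|\overline{\langle M\rangle}\big|\le C(D,\Delta)\,L^{-1/6}.$$

Theorem 2 is of a known type [3,4]. We include a proof because our interactions are not of the standard form. Below, $C$ and $c_1$ denote positive absolute constants unless stated otherwise, and $C$ may change from line to line.

## IV. REMOVAL OF THE ANISOTROPY

Put $P=p^{k+1}$, and consider a single cell.

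**Lemma 1.** *Let $F$ contain only frequencies $|n|\le P-1$. In model B assume also that $|F(\Theta)|\le \mathrm{const}/(1+\Theta^2)$. Then, for every pinning,*

$$\int F(\Theta)\prod_j\rho_j(d\theta_j)=\int F(\Theta)\frac{d\Theta}{2\pi}. \tag{5}$$

*Proof.* First take all angles on the circle. By the symmetry of $\rho_j$ we may write $\theta_j=\theta_j^*+2\pi l_j/p$. Here $\theta_j^*$ has law $\rho_j$, and the $l_j$ are uniform on $\{0,\dots,p-1\}$, with all these variables independent. Fix the $\theta_j^*$.

For $j\ge1$ we have $\alpha_j=\alpha_j^*+2\pi i_j/p$, where $\alpha_j^*\in[-\pi,-\pi+2\pi/p)$ is fixed and $i_j\in\{0,\dots,p-1\}$. Given $l_0$, the digit $i_j$ is a cyclic shift of $l_j$. Hence $l_0,i_1,\dots,i_k$ are independent and uniform. By Eq. (2),

$$\Theta=\text{const}+\frac{2\pi}{P}\left(l_0p^k+i_1p^{k-1}+\dots+i_k\right).$$

Thus $\Theta$ is uniform on $P$ equally spaced points of the circle. Averaging over these points annihilates $e^{in\Theta}$ for $0<|n|<P$, which proves Eq. (5) in model A.

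In model B we also sum over shifts of $\theta_0$ by $2\pi$. This gives $P^{-1}\sum_{l\in\mathbb Z}F(\text{const}+2\pi l/P)$, and Eq. (5) follows by Poisson summation. ∎

With the other cells fixed, the weight (4) depends on cell $x$ through a product of six factors $W(\Theta_x-\Theta_y)$. Its frequencies satisfy $|n|\le6D$, or $|n|\le 6D+1$ after multiplication by $e^{i\Theta_x}$. Lemma 1 therefore lets us replace the pinning by the uniform measure, one cell at a time. This proves the equalities in Theorem 1(a), since $\langle\sin\Theta_x\rangle_0=0$ by reflection. The inequality is proved in Sec. V.

Now let the pinning be isotropic. The denominator of Eq. (4) is not random, and each $\overline{\rho_{xj}}$ is uniform. Averaging the numerator gives $\overline{\langle f\rangle}=\langle f\rangle_0$.

Write

$$M=L^{-3}\sum_xe^{i\Theta_x}\eta_x,\qquad \eta_x=\frac1{k+1}\sum_je^{i(\theta_{xj}-\Theta_x)} .$$

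The change of variables from the angles of a cell to $(\Theta,\alpha_1,\dots,\alpha_k)$ preserves the uniform measure. In the unpinned model the $\alpha_{xj}$ are therefore uniform, independent of each other, and independent of all the phases $\Theta$.

Modulo $2\pi$, each $\theta_{xj}-\Theta_x$ is a combination of the $\alpha_{xi}$ with coefficients $b$ satisfying $|b|<1$. The mean of its exponential is a product of positive factors $\sin(\pi b)/(\pi b)$. For $j=0$ this product is

$$\prod_{i=1}^k\frac{\sin(\pi p^{-i})}{\pi p^{-i}}\ge\frac2\pi\Big(1-\frac{\pi^2}{6}\sum_{i\ge2}4^{-i}\Big)>\frac12 .$$

Hence $a:=\langle\eta_x\rangle_0\ge1/(2(k+1))$, and part (a) gives

$$m_L=aL^{-3}\sum_x\langle\cos\Theta_x\rangle_0\ge a/2 .$$

Finally, $\langle e^{i\Theta_x}\rangle$ is the same in every sample. Jensen's inequality then yields

$$\overline{|\langle M\rangle-m_L|^2}\le\Big\langle\Big|L^{-3}\sum_xe^{i\Theta_x}(\eta_x-a)\Big|^2\Big\rangle_0\le L^{-3}.$$

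Thus part (b) follows from part (a).

## V. ORDER IN THE UNPINNED MODELS

It remains to show that $\langle\cos\Theta_x\rangle_0\ge1/2$ for large $\beta$. The phases $\Theta_x$ now form a nearest-neighbor model with bond weight $W$.

### A. Currents

Write $W(t)=\sum_nc(n)e^{int}$. In model B, this sum and the sums over the currents $n,u,v$ below are Lebesgue integrals. The function $c$ is nonnegative, because it is a convolution power of the Fourier transform of $V$.

Orient the bonds. A *current* $n$ assigns a number $n_e$ to each bond touching $\Lambda$, and is zero on all other bonds. The $n_e$ are integers in model A and real numbers in model B. For a source $\sigma$ on $\Lambda$, put

$$w(n)=\prod_ec(n_e),\qquad Z[\sigma]=\sum_{\operatorname{div}n=\sigma}w(n),$$

where the product runs over the bonds touching $\Lambda$. The divergence is unconstrained outside $\Lambda$. Fourier inversion gives

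$$Z[\sigma]=\text{const}\int d\Theta\;e^{-i\sigma\cdot\Theta}\prod_{\langle xy\rangle}W(\Theta_x-\Theta_y). \tag{6}$$

In model B inversion is legitimate because $c$ is continuous with compact support, and the product is integrable. To see the latter, keep only the bonds of a spanning forest rooted outside $\Lambda$.

If $1_x$ is a unit source at $x$, then $\langle\cos\Theta_x\rangle_0=Z[1_x]/Z[0]$.

**Lemma 2.** *Let $0<\epsilon<1$. If $\beta$ is large enough, depending only on $\epsilon$, there are $N>27$ and $s>0$ such that*

$$c(n)>0,\quad c(n)\le e^{\epsilon}c(n')\qquad\text{for }|n|,|n'|\le N+27,\ |n-n'|\le27, \tag{7}$$

$$2e^{-s(N-27)}\,|W(t\pm is)|\le\epsilon\,W(t)\qquad\text{for all real }t. \tag{8}$$

*Proof.* For $|s|\le1$ we have

$$|V(t+is)|\le CV(t),\qquad |V'(t+is)|+|V''(t+is)|\le C\lambda V(t). \tag{9}$$

In model A this is immediate, since $V\ge1/3$. In model B the function $(1/V-1)/t^2$ is continuous and positive, with limits $1/20$ at zero and $1/6$ at infinity. Thus

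$$(1+Ct^2)^{-1}\le V(t)\le(1+c_1t^2)^{-1}.$$

Also $|V(z)|\le C/(1+|z|^2)$ for $|\operatorname{Im}z|\le2$, so Cauchy's estimates give Eq. (9).

The function $|V(t+is)|^2=V(t+is)V(t-is)$ is even in $s$. By Eq. (9) its second derivative is at most $C\lambda V(t)^2$. Hence

$$|W(t+is)|\le e^{C\beta s^2}W(t).$$

Take $s=\beta^{-1/2}$ and $N=K\sqrt\beta+27$, with $K$ so large that $2e^{C-K}\le\epsilon$. This proves Eq. (8).

Next, for bounded $\tau$,

$$\ln W(\tau/\sqrt\beta)=-\gamma\tau^2+O(\tau^4/\beta),$$

where $\gamma=1/(2+2\lambda)$ in model A and $\gamma=1/20$ in model B. On the range of integration, $W(\tau/\sqrt\beta)$ is at most $e^{-c_1\tau^2}$ in model A, and at most $(1+c_1\tau^2/2)^{-2}$ in model B when $D\ge2$. Since $c(n)\propto\int W(t)\cos(nt)\,dt$, dominated convergence gives

$$\frac{c(n)}{c(0)}=e^{-n^2/(4\gamma\beta)}+o(1),\qquad \frac{|c(n)-c(n')|}{c(0)}\le\frac{C|n-n'|}{\sqrt\beta},$$

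uniformly in $n$, $n'$ and $\lambda$ as $\beta\to\infty$. With $K$ fixed, the first ratio stays bounded away from zero for $|n|\le N+27$. Equation (7) follows. ∎

Fix a small $\epsilon$ and put $q=6\sqrt\epsilon$. Call a site *bad* for $n$ if one of its bonds has $|n_e|\ge N$. Call it *suspect* if one of its bonds has $|n_e|\ge N-27$.

**Lemma 3.** *For every source $\sigma$ and finite set of sites $S$,*

$$\sum_{\operatorname{div}n=\sigma}w(n)\,\mathbf 1\{\text{all sites of }S\text{ are suspect}\}\le q^{|S|}Z[0]. \tag{10}$$

*Proof.* For each bond in a set $B$, bound the indicator of $|n_e|\ge N-27$ by $e^{-s(N-27)}(e^{sn_e}+e^{-sn_e})$. The factor $e^{\pm sn_e}$ replaces $W(t)$ by $W(t\mp is)$ on that bond in Eq. (6). Take absolute values and apply Eq. (8). The currents with $|n_e|\ge N-27$ throughout $B$ then have total weight at most $\epsilon^{|B|}Z[0]$.

There are at most $6^{|S|}$ ways to select one bond at each site of $S$. Each selection contains at least $|S|/2$ distinct bonds. ∎

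### B. Random paths

From now on, distances between sites are measured in the maximum norm. The next construction follows Refs. [15,16].

**Lemma 4.** *There is a random self-avoiding nearest-neighbor path $\Gamma$ from $x$ to infinity with the following property. If $\Gamma'$ is an independent copy and*

$$I=\sum_{y\in\Gamma}\sum_{y'\in\Gamma'}2^{-|y-y'|},$$

*then $\mathbb E\,e^{bI}\le(1-Cb)^{-1}$ for $0\le b<1/C$.*

*Proof.* Let $U_{jl}$, $j,l\ge0$, be independent and uniform on $[-1,1]$, and put

$$X(t)=\frac17\int_0^t\sum_{j\ge0}2^{-j/4}\,U_{j,\lfloor \tau/2^j\rfloor}\,d\tau .$$

Then $|X(t+1)-X(t)|<1$. Let $Y$ be an independent copy, and set

$$z_t=x+(\lfloor X(t)\rfloor,\lfloor Y(t)\rfloor,t),\qquad t=0,1,2,\dots$$

Join $z_t$ to $z_{t+1}$ by at most one step along the first axis, at most one along the second, and then one vertical step. The resulting path has at most three sites in each horizontal plane, all within distance 1 of the corresponding $z_t$.

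Let $\mathcal F_t$ be generated by the variables whose dyadic intervals begin before $t$. It determines $z_0,\dots,z_t$. For $r\ge1$, the interval $[t,t+r]$ contains a dyadic interval of length $2^j>(r+1)/4$. The variable attached to it is independent of $\mathcal F_t$. Its contribution to $X(t+r)$ is uniform on an interval of length $\frac27 2^{3j/4}$. The same holds for $Y$, so

$$\mathbb P(z_{t+r}=z\mid\mathcal F_t)\le100\,(r+1)^{-3/2}\qquad(r\ge0). \tag{11}$$

Fix $\Gamma'$ and put $f(z)=6\sum_{y'\in\Gamma'}2^{-|z-y'|}$. Then $I\le\sum_tf(z_t)$. The sum of $f$ over any horizontal plane is at most $18\sum_{z\in\mathbb Z^3}2^{-|z|}$, which is finite. Equation (11) therefore gives

$$\mathbb E\Big[\sum_{r\ge0}f(z_{t+r})\,\Big|\,\mathcal F_t\Big]\le C .$$

Expand the $m$th power of $\sum_tf(z_t)$, order the times, and condition successively. This gives $\mathbb E I^m\le m!\,C^m$. Summing the exponential series completes the proof. ∎

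### C. Detours

We want to turn a sourceless current into a current with source $1_x$ by adding one unit along $\Gamma$. The path must avoid bad sites, because $c$ has bounded support.

A *cluster* is a maximal set of bad sites connected by steps of distance 1. Its *exterior* is the infinite nearest-neighbor component of its complement. We use the following theorem of Kesten, of which Timár [18] gives a short proof:

> If a finite subset of $\mathbb Z^3$ is connected by steps of distance 1, then the sites of its exterior at distance 1 from it form a nearest-neighbor connected set.

For a cluster, we call this set its *shell*. No site of a shell is bad.

We also use the standard bound on lattice animals. Among the sets of $r$ sites connected by steps of distance at most 2, at most $(124e)^r\le400^r$ contain a given site.

Let $\mathcal G$ be the set of sourceless currents for which $x$ lies in the exterior of every cluster. A cluster of $r$ sites which violates this condition meets both half-lines from $x$ along the first axis. It therefore contains one of the sites $x+(j,0,0)$ with $0\le j<r$. By Eq. (10), for small $q$,

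$$\sum_{n\in\mathcal G}w(n)\ge\Big(1-\sum_{r\ge1}r(400q)^r\Big)Z[0]\ge(1-Cq)Z[0]. \tag{12}$$

Given $n\in\mathcal G$, follow $\Gamma$ until the next site is bad. Let $Q$ be the cluster of that site, $y^-$ the present site, and $y^+$ the site just after the last visit of $\Gamma$ to $Q$.

Both $y^-$ and $y^+$ lie in the shell of $Q$. Indeed, $y^-$ is joined to $x$ through sites that are not bad, and $y^+$ is joined to infinity outside $Q$. Connect them by a self-avoiding path in the shell, chosen by a fixed rule depending only on $Q$, $y^-$ and $y^+$. Continue along $\Gamma$ from $y^+$ in the same way.

Let $g(n,\Gamma)$ be the unit current carried by this walk, restricted to the bonds touching $\Lambda$. It has four properties.

1. Its divergence is $1_x$, and it vanishes wherever $|n_e|\ge N$.
2. It satisfies $|g_e|\le27$. Each cluster is bypassed at most once, and a site belongs to at most 26 shells.
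3. It depends only on $\Gamma$ and on the clusters which meet $\Gamma$.
4. Each end of a bond with $g_e\ne0$ lies on $\Gamma$, or within distance 1 of a cluster which meets $\Gamma$.

### D. The second moment

For a current $u$ with source $1_x$, define

$$\nu(u)=\mathbb E\sum_g w(u-g)\,\mathbf 1\{u-g\in\mathcal G,\ g(u-g,\Gamma)=g\}.$$

In both models $g$ runs over a finite set of integer currents. Translating $u$ by $g$ shows that $\sum_u\nu(u)=\sum_{n\in\mathcal G}w(n)$. By Eq. (7) and properties 1 and 2, $w(u)>0$ wherever $\nu(u)>0$. The Cauchy-Schwarz inequality and Eq. (12) give

$$(1-Cq)^2Z[0]^2\le Z[1_x]\sum_u\frac{\nu(u)^2}{w(u)}. \tag{13}$$

Expand the square using independent paths $\Gamma,\Gamma'$, and substitute $v=u-g-g'$. This current has source $-1_x$, and

$$\sum_u\frac{\nu(u)^2}{w(u)}=\mathbb E\sum_v\sum_{(g,g')}\frac{w(v+g')\,w(v+g)}{w(v+g+g')}. \tag{14}$$

The inner sum runs over the *admissible* pairs. These are the pairs for which $v+g'$ and $v+g$ lie in $\mathcal G$, have positive weight, and satisfy

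$$g=g(v+g',\Gamma),\qquad g'=g(v+g,\Gamma').$$

Fix $v$, $\Gamma$ and $\Gamma'$. A *blob* is a maximal set of suspect sites of $v$ connected by steps of distance at most 2. By property 2, every cluster of $v+g$ or of $v+g'$ lies inside a blob. Let $R$ be the union of the blobs which are within distance 1 of both paths.

*There are at most $4^{|R|}$ admissible pairs.* Consider a blob which meets $\Gamma$ but is not part of $R$. It is at distance at least 2 from $\Gamma'$, and at least 3 from every blob that meets $\Gamma'$. By property 4, $g'$ vanishes on all bonds touching it. On this blob, $v+g'$ and $v$ therefore have the same bad sites.

By property 3, $g$ is now determined by specifying which sites of $R$ are bad for $v+g'$. This leaves at most $2^{|R|}$ choices. The same argument applies to $g'$.

*Each term is close to $w(v)$.* On a bond with $g_e=0$ or $g'_e=0$, the corresponding factor in Eq. (14) equals $c(v_e)$ exactly. On a bond where both are nonzero, properties 1 and 2 and Eq. (7) bound it by $e^{2\epsilon}c(v_e)$.

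Distinct blobs are at distance at least 3. By property 4, each end of a bond of the second kind therefore lies in $\Gamma\cap\Gamma'$ or within distance 1 of $R$. There are at most $3|\Gamma\cap\Gamma'|+81|R|$ such bonds.

Choose $\epsilon$ so small that $e^{162\epsilon}\le2$. Since $|\Gamma\cap\Gamma'|\le I$, the inner sum in Eq. (14) is at most

$$e^{6\epsilon I}\,8^{|R|}\,w(v). \tag{15}$$

*The sum over $v$.* Split this sum according to the value of $R$, and apply Eq. (10). We obtain

$$\sum_vw(v)\,8^{|R|}\le Z[0]\prod_Q\big(1+(8q)^{|Q|}\big)\le Z[0]\exp\sum_Q(8q)^{|Q|}. \tag{16}$$

Here $Q$ runs over the finite sets which are connected by steps of distance at most 2 and are within distance 1 of both paths.

Suppose that $Q$ has $r$ sites and is within distance 1 of $y\in\Gamma$ and of $y'\in\Gamma'$. Then it contains one of the 27 sites within distance 1 of $y$, and $|y-y'|\le2r$. Hence, for small $q$,

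$$\sum_Q(8q)^{|Q|}\le27\sum_{y,y'}\ \sum_{r\ge\max(1,\,|y-y'|/2)}(3200q)^r\le CqI. \tag{17}$$

The last step uses $4^{-r}\le2^{-|y-y'|}$.

Equations (14)–(17) and Lemma 4 show that

$$\sum_u\frac{\nu(u)^2}{w(u)}\le Z[0]\,\mathbb E\,e^{CqI}\le\frac{Z[0]}{1-Cq}.$$

Inserting this in Eq. (13) gives

$$\langle\cos\Theta_x\rangle_0=\frac{Z[1_x]}{Z[0]}\ge1-C\sqrt\epsilon, \tag{18}$$

uniformly in $L$ and $x$. Choose $\epsilon$ so that the right side is at least $1/2$, and then take $\beta_0$ from Lemma 2. This completes the proof of Theorem 1. ∎

## VI. THE RANDOM FIELD CASE

We combine a Ward identity with Gaussian integration by parts, in the manner of Schwartz and Soffer [19].

Let $\chi_x\in[0,1]$ vanish outside $\Lambda$. A prime will denote the derivative at $t=0$ when all the spins of each cell $x$ are rotated by $t\chi_x$. This rotation leaves the $\alpha_{xj}$ unchanged.

Put $\mathcal H=-\sum\ln W(\Theta_x-\Theta_y)$. By Eq. (9), $\mathcal H'$ is bounded and

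$$|\mathcal H''|\le CD\,\|\nabla\chi\|^2,\qquad\|\nabla\chi\|^2=\sum_{\langle xy\rangle}(\chi_x-\chi_y)^2 .$$

Rotating the fields and pinning measures of cell $x$ by $t\chi_x$ preserves their joint law. Make the same rotation in the integration variables and differentiate in $t$. For a bounded observable $O$ with bounded derivative, this gives

$$\overline{\langle O'\rangle}=\overline{\operatorname{Cov}(O,\mathcal H')},$$

where the covariance is thermal. Taking $O=\mathcal H'$ shows that $\overline{\operatorname{Var}\mathcal H'}\le CD\|\nabla\chi\|^2$. The Cauchy-Schwarz inequality now gives

$$\big|\overline{\langle O'\rangle}\big|^2\le CD\,\|\nabla\chi\|^2\;\overline{\operatorname{Var}O}. \tag{19}$$

Let $\mathbf e$ be any unit vector, and $\mathbf e_\perp$ its rotation by $\pi/2$. Set

$$O=\sum_{x,j}\frac{\chi_x}{k+1}\,\mathbf S_{xj}\cdot\mathbf e_\perp,\qquad \Xi=\sum_{x,j}\frac{\chi_x}{k+1}\,\mathbf h_{xj}\cdot\mathbf e_\perp .$$

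Gaussian integration by parts gives $\overline{\Xi\langle O\rangle}=\Delta\,\overline{\operatorname{Var}O}$. Since $|O|\le L^3$ and $\overline{\Xi^2}\le\Delta L^3$, it follows that

$$\overline{\operatorname{Var}O}\le\Delta^{-1/2}L^{9/2}.$$

Choose $\chi_x=\min(1,\operatorname{dist}(x,\Lambda^c)/\ell)$ with $1\le\ell\le L$, and regard $M$ as a vector in the plane. Then

$$\|\nabla\chi\|^2\le CL^2/\ell,\qquad |O'-L^3M\cdot\mathbf e|\le6L^2\ell .$$

Equation (19) yields

$$\big|\overline{\langle M\rangle}\cdot\mathbf e\big|\le\frac{6\ell}{L}+C\Big(\frac{D\,L^{1/2}}{\Delta^{1/2}\,\ell}\Big)^{1/2}.$$

Taking $\ell=L^{5/6}$ proves Theorem 2. ∎

## VII. DISCUSSION

The Imry-Ma argument compares a twist energy of order $L$ with a pinning free energy of order $L^{3/2}$. It assumes that the second quantity has a nonzero coefficient. For a Gaussian random field this is guaranteed, because the disorder couples directly to the order parameter. For a random anisotropy it is an additional assumption. In our models the coefficient is exactly zero, even when each spin is confined to two opposite random directions.

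Part (b) of Theorem 1 implies that the averaged structure factor equals that of the unpinned model at every wave vector. Fisch observed such an agreement numerically for his excluded arcs [5].

He also reported a finite correlation length at maximal anisotropy, and this does not occur here. Equation (19) remains valid without random fields. Take $\mathbf e$ along the magnetization and $\ell$ a small fixed fraction of $L$. Then $\overline{\operatorname{Var}O}$ is at least of order $L^5$, whereas a finite transverse correlation length would give order $L^3$.

For large $p$ the exchange can be arbitrarily close to that of Eq. (1). In model A, fix $\beta\ge\beta_0$ and take $k=0$, $D=\lfloor(p-2)/6\rfloor$ and $\lambda=\beta/D$. Then

$$\ln W(t)=\text{const}+\beta\cos t+O(\beta^2/p).$$

The restriction to integer $J/T$ can be removed at the cost of one scalar variable per bond. In model A, give each bond a dynamical variable $b_{xy}\in[0,1]$ with uniform measure, and replace Eq. (3) by

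$$H=-J\sum_{\langle xy\rangle}\mathbf 1\{b_{xy}\le V(\Theta_x-\Theta_y)^D\}.$$

The integer $D$ is now a fixed parameter of the Hamiltonian. Integrating out $b_{xy}$ gives a bond weight proportional to $W+\zeta$, where $\zeta=(e^{J/T}-1)^{-1}$. This weight has degree $D$ at every temperature, so Sec. IV applies unchanged.

Equation (8) also holds for $W+\zeta$, since $2e^{-K}\le\epsilon$. If $\beta$ is large enough that Eq. (7) holds with $\epsilon/2$, it continues to hold with $\epsilon$ for small $\zeta$. Thus Theorem 1 holds for this single Hamiltonian throughout an interval $0\le T\le T_0$ with $T_0>0$. The proof of Theorem 2 applies as well. At $T=0$ the exchange is a pure constraint, as it is in Ref. [5].

The exchange interactions are finely tuned, and we make no claim that the order survives a general perturbation of them. For $p=2$ the construction uses several spins per cell. The interaction is then discontinuous where a spin is antiparallel to the reference spin of its cell. The cosine weight and the vortex-free constraint of Ref. [5] both contain arbitrarily high harmonics, so Lemma 1 does not apply to them. For those models, our result shows that a proof of the absence of LRO must use more than rotation symmetry, finite range and isotropy of the disorder.

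## VIII. CONCLUSION

For every $p\ge2$ there are short-range three-dimensional XY ferromagnets, with or without vortex lines, whose LRO survives isotropic random $p$-fold pinning of any strength. An arbitrarily weak Gaussian random field removes their magnetization. The distinction between SDW and CDW pinning proposed in Ref. [5] is therefore realized exactly in these models, and the Aizenman-Wehr theorem has no general extension to the magnetization of random anisotropy magnets.
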